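\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
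\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title{A short proof of the stability theorem\\ for Abrikosov vortex lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the second critical field, the Ginzburg--Landau equations have a vortex lattice solution of every shape. Sigal and Tzaneteas gave a criterion for the stability of these solutions under finite energy perturbations obeying a parity condition. It involves the Ginzburg--Landau parameter and two functions, $\gamma_k$ and $\eta$, of the lattice.

We give a short proof of this criterion. The linear part rests on the order of vanishing of one analytic determinant, and the nonlinear part on one energy inequality. The perturbation need only be small in $H^1$: neither parity nor spatial weights are used. The proof also expresses $\eta$ in terms of $\gamma_k$ and corrects the order at which $\eta$ enters the spectrum.
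\end{abstract}

\section{Introduction}

\subsection{Problem and results}

In the Ginzburg--Landau theory, a superconductor in the cylindrical geometry is described by an order parameter $\Psi:\R^2\to\C$ and a magnetic potential $A:\R^2\to\R^2$. Their evolution is governed by the Gorkov--Eliashberg--Schmid equations \cite{Sch,GE},
\begin{equation}\label{GES}
\begin{cases}
\chi(\p_t+i\Phi)\Psi=\Delta_A\Psi+\kappa^2(1-|\Psi|^2)\Psi,\\
\sigma(\p_tA+\n\Phi)=-\curl^*\curl A+\im(\bar\Psi\n_A\Psi).
\end{cases}
\end{equation}
Here $\n_A=\n-iA$, $\Delta_A=\n_A\cdot\n_A$, $\kappa>0$, and $\Phi$ is the electric potential. The number $\chi\in\C$ and the real $2\times2$ matrix $\sigma$ are dissipative: $\re\chi>0$ and $\sigma+\sigma^T>0$.

Abrikosov \cite{Abr} found static solutions whose density, magnetic field and current are periodic with respect to a lattice. They bifurcate from the normal state when the average magnetic field $b$ passes through $\kappa^2$; see \cite{TS} for a proof and for earlier work. Sigal and Tzaneteas studied their stability, first under perturbations with the same periods \cite{ST1} and then under perturbations of finite energy \cite{ST}. In the second problem the spectrum of the hessian has no gap at $0$, and the nonlinearity is quadratic.

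We give a new proof of the main result of \cite{ST}, Theorem 1.4 there. For $b$ close to $\kappa^2$, we show that the lattice is
\begin{itemize}
\item \emph{asymptotically stable} if $\kappa>1/\sqrt2$, $\g_k>0$ for all $k\ne0$, and $\eta>0$;
\item \emph{energetically unstable} if $\kappa<1/\sqrt2$, or if $\kappa>1/\sqrt2$ and one of $\inf_k\g_k$, $\eta$ is negative.
\end{itemize}
The functions $\g_k$ and $\eta$ are defined in \eqref{gamma} and \eqref{eta}. Remark \ref{rem:compare} compares our statement with that of \cite{ST}, which needs two corrections. No result of \cite{ST} is used. Apart from the existence of the lattices, we rely only on Bloch decomposition, analytic perturbation theory \cite{RS}, and standard Sobolev and parabolic estimates.

\subsection{Ginzburg--Landau energy and symmetries}

We rescale by writing $(\Psi,A,\Phi)(t,x)=(\sqrt b\,\psi,\sqrt b\,a,b\,\phi)(bt,\sqrt b\,x)$, and set $\lambda=\kappa^2/b$. The energy of $u=(\psi,a)$ becomes
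\begin{equation}\label{energy}
E(u)=\frac12\int|\n_a\psi|^2+(\curl a)^2-\lambda|\psi|^2+\frac{\kappa^2}{2}|\psi|^4 .
\end{equation}
On pairs $v=(\xi,\al):\R^2\to\C\times\R^2$ we use the inner product $\lan v,v'\ran=\re\int\bar\xi\xi'+\al\cdot\al'$. The gradient of $E$ is
\[
E'(u)=\big(-\Delta_a\psi+(\kappa^2|\psi|^2-\lambda)\psi,\ \curl^*\curl a-\im(\bar\psi\n_a\psi)\big),
\]
and \eqref{GES} takes the form
\begin{equation}\label{flow}
M\big(\p_tu+(i\phi\psi,\n\phi)\big)=-E'(u),\qquad M(\xi,\al):=(\chi\xi,\sigma\al).
\end{equation}
This equation is invariant under translations, under the reflection
\[
\cR(\xi,\al)(x):=(\xi(-x),-\al(-x)),\qquad\phi(x)\mapsto\phi(-x),
\]
and under the gauge transformations $u\mapsto u^\theta:=(e^{i\theta}\psi,a+\n\theta)$, $\phi\mapsto\phi-\p_t\theta$. We call $v$ \emph{even} if $\cR v=v$ and \emph{odd} if $\cR v=-v$. The parity condition of \cite{ST} asks that the perturbation be even.

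\subsection{Abrikosov lattices}

Identify $\R^2$ with $\C$ and fix a shape $\tau$ with $\im\tau>0$. Let $\cL=\sqrt{2\pi/\im\tau}\,(\Z+\tau\Z)$, and let $\lan f\ran$ be the average of $f$ over a cell of $\cL$. Let $\cL^*$ be the reciprocal lattice and $\Omega^*$ its closed Voronoi cell around $0$. Put $x^\perp=(-x_2,x_1)$ and
\[
a^0(x)=\tfrac12x^\perp,\qquad g_s(x)=\tfrac12s^\perp\cdot x+\pi mn\quad\text{for }s=\sqrt{2\pi/\im\tau}\,(m+n\tau).
\]
The operator $D_a:=\n_{a,1}+i\n_{a,2}$ satisfies
\begin{equation}\label{DD}
D_a^*D_a=-\Delta_a-\curl a,\qquad D_aD_a^*=D_a^*D_a+2\curl a .
\end{equation}
For each $k\in\R^2$, the solutions of
\[
D_{a^0}\phi_k=0,\qquad\phi_k(x+s)=e^{ig_s(x)+ik\cdot s}\phi_k(x)\quad(s\in\cL)
\]
form a complex line. For $k=0$ it is spanned by an even theta function \cite{TS}, and the other $\phi_k$ are its magnetic translates. We normalize $\lan|\phi_k|^2\ran=1$ and set
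\[
\beta:=\lan|\phi_0|^4\ran,\qquad\mu:=\kappa^2-\tfrac12 .
\]

\begin{theorem}[\cite{TS}]\label{thm:exist}
Fix $\tau$ and $\kappa$. For small real $\e$ there are $\lambda$ and a smooth solution $u_\e=(\psi,a)$ of $E'(u_\e)=0$, both analytic in $\e$, with the following properties. The solution is even, $\psi(x+s)=e^{ig_s(x)}\psi(x)$ for $s\in\cL$, and $a-a^0$ is periodic and divergence free. Moreover, in every $C^m$ norm on a cell,
\begin{equation}\label{expan}
\begin{aligned}
\psi&=\e\phi_0+O(\e^3),&\curl a&=1+\tfrac12\e^2(1-|\phi_0|^2)+O(\e^4),\\
a&=a^0+O(\e^2),&\lambda&=1+\e^2(\tfrac12+\mu\beta)+O(\e^4).
\end{aligned}
\end{equation}
\end{theorem}

Appendix \ref{app:branch} recalls why the branch is analytic and even. The solutions $u_\e$, $\e>0$, are the Abrikosov lattices of \cite{ST}, with $b=\kappa^2/\lambda$. The hypothesis there that $b$ is close to $\kappa^2$ means that $\e$ is small. From now on $(\psi,a)$ denotes $u_\e$.

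\subsection{Finite-energy perturbations}

Let $H^m$ be the Sobolev spaces of pairs $(\xi,\al)$, with $\n_a$ acting on $\xi$ and $\n$ on $\al$. As in \cite[(4.1)]{ST}, we measure the distance to the gauge orbit of $u_\e$ covariantly.

\begin{definition}
The lattice $u_\e$ is \emph{asymptotically stable} if there is $\delta>0$ with the following property. For every initial condition $(u_\e+v_0)^{\theta_0}$ with $\|v_0\|_{H^1}\le\delta$, the solution of \eqref{flow} is global and has the form $(u_\e+v(t))^{\theta(t)}$, with $\|v(t)\|_{H^1}\to0$ as $t\to\infty$.

It is \emph{energetically unstable} if the hessian $L:=E''(u_\e)$ satisfies $\lan v,Lv\ran<0$ for some $v\in H^1$.
\end{definition}

The solution is unique up to a gauge transformation; see Subsection \ref{sec:gauge}.

\subsection{Main results}

Define
\begin{equation}\label{gamma}
\g_k^\pm:=2\lan|\phi_0|^2|\phi_k|^2\ran-\beta\pm|\lan\phi_0^2\bar\phi_k\bar\phi_{-k}\ran|,\qquad\g_k:=\g_k^- .
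\end{equation}
These functions are continuous in $k$, and $\g_0^+=2\beta$. We shall see that $\g_k=O(|k|^4)$. Set
\begin{equation}\label{eta}
\eta=\eta(\tau,\kappa):=\big(\kappa^2-\tfrac12\big)\liminf_{k\to0}\frac{\g_k}{|k|^4}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\tau$ and $\kappa$, and let $\e>0$ be sufficiently small.
\begin{itemize}
\item[(i)] If $\kappa>1/\sqrt2$, $\g_k>0$ for all $k\in\Omega^*\setminus\{0\}$, and $\eta>0$, then $u_\e$ is asymptotically stable.
\item[(ii)] Let $\kappa\ne1/\sqrt2$. If $\kappa<1/\sqrt2$, or $\inf_k\g_k<0$, or $\eta<0$, then $u_\e$ is energetically unstable. The unstable direction can be chosen even.
\end{itemize}
\end{theorem}

For $\kappa>1/\sqrt2$, the hypotheses of (i) say that $\g_k\gs|k|^4$ on $\Omega^*$, a condition on the shape alone. The $\g_k^\pm$ are the two excitation branches in the lowest Landau level. They go back to Eilenberger \cite{Eil}, and the quartic vanishing of $\g_k$ is familiar in physics \cite{RL}. For the hexagonal lattice, positivity was found numerically in \cite{ST}, and the quartic order of the lower branch is treated in \cite{GST,Ch}. We do not use these facts.

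\subsection{Goldstone spectrum}

Let $\nu_k$ be the lowest eigenvalue of $L$ at quasimomentum $k$, on the orthogonal complement of the gauge modes; see \eqref{nu}.

\begin{theorem}\label{thm:band}
Let $\kappa>1/\sqrt2$. Then $\g_k=O(|k|^4)$ and, uniformly in $k\in\Omega^*\setminus\{0\}$,
\begin{equation}\label{band}
\nu_k=\e^2(\e^2+|k|^2)\,|k|^2\Big[\big(\kappa^2-\tfrac12\big)\frac{\g_k}{|k|^4}+O(\e)\Big].
\end{equation}
In particular, $\liminf_{k\to0}\nu_k/|k|^2=\eta\,\e^4+O(\e^5)$.
\end{theorem}

The factor $(\kappa^2-\frac12)\e^4$ agrees with Labusch's formal computation of the shear modulus \cite{Lab}.

\begin{remark}\label{rem:compare}
(a) The second function of \cite{ST}, which we call $\eta_{\rm ST}$, is not evaluated there. It enters the proof only through the expansion \cite[(1.3)]{ST} of the lowest band, according to which
\[
\nu_k/|k|^2=c\,\eta_{\rm ST}\,\e^2+O(\e^4)\quad\text{as }k\to0,\qquad c>0 .
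\]
So its role is that of the leading coefficient of $\nu_k/|k|^2$ at $k=0$. By \eqref{band}, the coefficient of $\e^2$ vanishes for every $\tau$ and every $\kappa>1/\sqrt2$, and \eqref{eta} is the coefficient of $\e^4$. If that expansion is read literally, the clauses of \cite[Theorem 1.4]{ST} which assume $\eta_{\rm ST}\ne0$ are therefore empty for $\kappa>1/\sqrt2$, and the remaining ones are covered by (ii). If $\eta$ is placed at its true order, the statement becomes Theorem \ref{thm:main}. Thus we prove the theorem under either reading.

(b) The value $\kappa=1/\sqrt2$ is not excluded in the instability statement of \cite{ST}. It has to be, because at this value $L\ge0$ for every shape (Appendix \ref{app:selfdual}).

(c) The nonlinear argument of \cite{ST} treats even perturbations in weighted spaces, with $\chi=1$ and $\sigma=1$, and gives a rate of decay for such data. Theorem \ref{thm:main} has none of these restrictions. Like the theorem stated in \cite{ST}, it asserts no rate.
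\end{remark}

\subsection{The key ideas of the proof}

For fixed $k\ne0$, Bogomolny's identity \cite{Bog} writes the hessian as a sum of squares plus a term of order $\e^2$. First order perturbation theory then produces $\g_k^\pm$.

The difficulty is the corner where $k$ and $\e$ are both small. In \cite{ST} it is handled by expanding a $4\times4$ Feshbach--Schur matrix entry by entry and reducing it again in several regimes of $|k|/\e$. We consider only the product of the four small eigenvalues, which is analytic in $(k,\e)$. The computation at fixed $k$ shows that it is divisible by $\e^4$ and gives the coefficient of $\e^4$. The symmetries, used at fixed $\e$, show that it vanishes to eighth order in $k$. Hence the remainder is $O(\e^5|k|^8)$, with no further computation.

For the nonlinear problem we choose a gauge in which \eqref{flow} is a semilinear parabolic system without constraints. In the energy identity, all error terms but one are controlled by Ladyzhenskaya's inequality $\|f\|_{L^4}^2\ls\|f\|_{L^2}\|\n f\|_{L^2}$. The remaining term is the cubic self-interaction of the translational modes. It vanishes, because these modes are odd and the lattice is even. So the symmetry of the lattice does the work that the parity of the perturbation does in \cite{ST}.

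Several ingredients are borrowed. The fibre decomposition and the zero modes are those of \cite{ST}. Adding a gauge fixing term to the hessian is done in \cite{GS,ST}, and \cite{GS} uses Bogomolny's factorization for single vortices. That the self-interaction of neutral modes cancels is a known principle of diffusive stability \cite{Schn}; see \cite{MR} for two-dimensional patterns, treated by modulation and semigroup estimates. Our last step, decay without a rate, adapts a frequency splitting used for the Navier--Stokes equations \cite{ORS}.

\subsection{Organization of the paper}

Theorem \ref{thm:band} is proved in Section \ref{sec:hess} and Theorem \ref{thm:main} in Section \ref{sec:stab}. Two short appendices concern the lattice solutions themselves.

\paragraph{Notation.} $\|\cdot\|$ is the $L^2$ norm. In Section \ref{sec:hess}, constants are independent of $k$ and $\e$ unless a subscript says otherwise. In Section \ref{sec:stab}, $\e$ is fixed and constants may depend on it.

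\section{Hessian and its spectrum}\label{sec:hess}

\subsection{Bloch decomposition and zero modes}

We complexify by replacing $(\xi,\bar\xi,\al)$ with $(\xi,\zeta,\al)\in\C\times\C\times\C^2$, with pointwise squared norm $\frac12|\xi|^2+\frac12|\zeta|^2+|\al|^2$. Real-linear operators are extended complex-linearly. For example, $\re(\bar\psi\xi)$ becomes $\frac12(\bar\psi\xi+\psi\zeta)$. The magnetic translations
\[
(\xi,\zeta,\al)\mapsto\big(e^{-ig_s}\xi(\cdot+s),\ e^{ig_s}\zeta(\cdot+s),\ \al(\cdot+s)\big),\qquad s\in\cL,
\]
form a unitary representation of $\cL$. Let $\cH$ be the space of locally square integrable triples which they fix, with the inner product averaged over a cell. The Bloch decomposition reads
\[
v(x)=\int_{\Omega^*}e^{ik\cdot x}v_k(x)\,dk,\qquad v_k\in\cH,\qquad\|v\|^2={\rm const}\int_{\Omega^*}\|v_k\|^2\,dk .
\]
A differential operator $O$ commuting with the magnetic translations acts on $v_k$ as $O_k=e^{-ik\cdot x}Oe^{ik\cdot x}$. We use the same notation for scalar functions, whose fibres are periodic.

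Differentiating $E'(u_\e)=0$ along gauge transformations and translations gives $L\G=0$ and $LT_j=0$, where, in real notation,
\begin{equation}\label{modes}
\G\theta:=(i\theta\psi,\n\theta),\qquad T_j:=\p_ju_\e-\G a_j^0=\big(\n_{a^0,j}\psi,\ e_j^\perp+\p_j(a-a^0)\big).
\end{equation}
The vectors $T_1,T_2$ lie in $\cH$ and are odd. Their $\al$-components are divergence free and have averages $e_1^\perp,e_2^\perp$.

Let $h_k:=\G_k^*\G_k=-(\n+ik)^2+|\psi|^2$. For $(k,\e)\ne(0,0)$, the orthogonal projection onto the complement of the gauge modes is $\Pi_k:=1-\G_kh_k^{-1}\G_k^*$. We define
\begin{equation}\label{nu}
\nu_k:=\inf\{\lan v,L_kv\ran:\ v=\Pi_kv,\ \|v\|=1\}.
\end{equation}
It is convenient to replace $L$ by the operator $K$ with quadratic form
\[
\lan v,Kv\ran=\lan v,Lv\ran+\|\divv\al\|^2 .
\]
Its principal part is $-\Delta$. Hence the $K_k$ are self-adjoint on a fixed domain, have compact resolvents, and are analytic in $(k,\e)$.

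\begin{lemma}\label{lem:KL}
For $k\in\Omega^*\setminus\{0\}$ and $\nu\in\R$, we have $K_k-\nu\Pi_k\ge0$ if and only if $\nu\le\nu_k$.
\end{lemma}
\begin{proof}
Since $L_k\G_k=0$,
\[
\lan v,(K_k-\nu\Pi_k)v\ran=\lan\Pi_kv,(L_k-\nu)\Pi_kv\ran+\|(\n+ik)\cdot\al\|^2 .
\]
Adding $\G_k\theta$ to $v$ leaves the first term unchanged. As $(\n+ik)^2$ is invertible, $\theta$ can be chosen so that the second term vanishes.
\end{proof}

\subsection{The spectrum away from $k=0$}

\begin{proposition}\label{prop:away}
Let $k$ range over a compact subset of $\Omega^*\setminus\{0\}$ and $z$ over a bounded interval. For small $\e$, the operator $K_k-z\e^2\Pi_k$ has the two eigenvalues
\[
\e^2(\mu\g_k^\pm-z)+O(\e^3),
\]
and the rest of its spectrum is $\gs1$. Consequently, on this compact set,
\begin{equation}\label{nu-away}
\nu_k=\e^2\min(\mu\g_k^-,\mu\g_k^+)+O(\e^3).
\end{equation}
\end{proposition}
\begin{proof}
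By \eqref{DD}, we may replace $|\n_a\psi|^2$ in \eqref{energy} by $|D_a\psi|^2+|\psi|^2\curl a$. Put $\al_c=\al_1+i\al_2$ and $W=\curl a+\kappa^2|\psi|^2-\lambda$. Expanding the energy to second order gives
\begin{equation}\label{bogo}
\begin{aligned}
\lan v,Lv\ran={}&\int|D_a\xi-i\al_c\psi|^2+\big(\curl\al+\re(\bar\psi\xi)\big)^2\\
&+\int W|\xi|^2+2\mu\big(\re(\bar\psi\xi)\big)^2+2\im\big(\overline{D_a\psi}\,\al_c\,\xi\big).
\end{aligned}
\end{equation}
By \eqref{expan}, $W=\e^2\mu(|\phi_0|^2-\beta)+O(\e^4)$ and $D_a\psi=O(\e^3)$. Therefore
\begin{equation}\label{Ksplit}
K=\ell^*\ell+\e^2\mu\,q+O(\e^3)
\end{equation}
in operator norm, where
\begin{align*}
\ell v&:=\big(D_a\xi-i\al_c\psi,\ \curl\al+\re(\bar\psi\xi),\ \divv\al\big),\\
\lan v,qv\ran&:=\int(|\phi_0|^2-\beta)|\xi|^2+2\big(\re(\bar\phi_0\xi)\big)^2 .
\end{align*}

At $\e=0$ we have $\ell_k\ell_k^*\gs1$. Indeed, $D_{a^0}D_{a^0}^*\ge2$ by \eqref{DD}, and $(\curl,\divv)$ is invertible on the fibre $k\ne0$. The kernel of $\ell_k$ at $\e=0$ has the orthonormal basis
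\[
\sqrt2\,e^{-ik\cdot x}(\phi_k,0,0),\qquad\sqrt2\,e^{-ik\cdot x}(0,\bar\phi_{-k},0).
\]
Since $\phi_0$ is even and $|\phi_{-k}(x)|=|\phi_k(-x)|$, the matrix of $q$ in this basis is
\[
\begin{pmatrix}
2\lan|\phi_0|^2|\phi_k|^2\ran-\beta&\lan\phi_0^2\bar\phi_k\bar\phi_{-k}\ran\\[2pt]
\lan\bar\phi_0^2\phi_k\phi_{-k}\ran&2\lan|\phi_0|^2|\phi_k|^2\ran-\beta
\end{pmatrix}.
\]
Its eigenvalues are $\g_k^\pm$. On this kernel, $\Pi_k=1+O(\e)$.

For small $\e$, the operator $\ell_k$ changes by $O(\e)$ in norm, so $\ell_k\ell_k^*\gs1$ persists. The projection $1-\ell_k^*(\ell_k\ell_k^*)^{-1}\ell_k$ onto $\Null\ell_k$ then changes by $O(\e)$. Thus $\ell_k^*\ell_k$ still has a two-dimensional kernel, and the rest of its spectrum is $\gs1$. First order perturbation theory applied to \eqref{Ksplit} gives the first claim, and Lemma \ref{lem:KL} gives \eqref{nu-away}.
\end{proof}

\subsection{The spectrum near $k=0$}

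Let $|k|\le k_0$, with $k_0$ and $\e$ small. The lowest eigenvalue $\omega_k$ of $h_k$ is simple and isolated. It is therefore analytic in $(k,\e)$, and
\begin{equation}\label{omega}
\omega_k=|k|^2+\lan|\psi|^2\ran+O(\e^4)=(|k|^2+\e^2)(1+O(\e^2)).
\end{equation}
If $p_k$ is its eigenprojection, then $\omega_kh_k^{-1}=p_k+\omega_kh_k^{-1}(1-p_k)$ is analytic as a map $H^{-1}\to H^1$, including at $(k,\e)=(0,0)$. So $\omega_k\Pi_k$ is an analytic family of bounded operators. For $y$ in a bounded interval, we consider the analytic family
\[
K_k^y:=K_k-y\,\e^2|k|^2\omega_k\Pi_k .
\]
At $\e=0$ it has the eigenvalues $0,0,|k|^2,|k|^2$, and the rest of its spectrum is $\gs1$. For small $k_0$ and $\e$, it thus has an isolated group of four small eigenvalues. Their spectral projection $Q$ and their product $d(k,\e,y)=\det(K_k^y|_{\Ran Q})$ are analytic.

\begin{proposition}\label{prop:det}
Let $d_4(k,y):=|k|^4(\mu\g_k^+-y|k|^4)(\mu\g_k-y|k|^4)$. Then
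\begin{equation}\label{det}
d=\e^4d_4+O(\e^5|k|^8)\qquad\text{and}\qquad d_4=O(|k|^8).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Fixed $k\ne0$.} Apply Proposition \ref{prop:away} with $z=y|k|^2\omega_k=y|k|^4+O(\e^2)$. The other two eigenvalues of the group are $|k|^2+O(\e)$. Hence
\begin{equation}\label{d1}
d=\e^4d_4+O_k(\e^5).
\end{equation}

\emph{Fixed $\e\ne0$.} In this step constants may depend on $\e$. Let
\[
V_1=\G_k1=(i\psi,-i\bar\psi,ik),\qquad V_2=T_1,\qquad V_3=T_2 .
\]
At $k=0$ these are independent vectors of $\Null K_0$. Complete them by a vector $V_4$ to a basis of $\Ran Q|_{k=0}$. Then $QV_1,\dots,QV_4$ is a basis of $\Ran Q$ for $k$ near $0$. We claim that, with $(n_1,n_2,n_3,n_4)=(2,1,1,0)$,
\begin{equation}\label{orders}
\|K_k^yV_i\|\ls|k|^{n_i},\qquad|\lan V_i,K_k^yV_j\ran|\ls|k|^{n_i+n_j}.
\end{equation}
Both $L_k$ and $\Pi_k$ annihilate $V_1$. So $K_k^yV_1=(0,0,i|k|^2k)$ and $\lan V_1,K_k^yV_1\ran=|k|^4$, which gives all the bounds involving $V_1$. Next, $K_0T_j=0$ gives $K_k^yT_j=O(|k|)$. Finally, $\cR K_k\cR=K_{-k}$ and $\cR T_j=-T_j$, so $\lan T_i,K_kT_j\ran$ is even in $k$ and hence $O(|k|^2)$. This proves \eqref{orders}.

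On $\Ran(1-Q)$ the operator $K_k^y$ has a bounded inverse, so $\|(1-Q)V_i\|\ls|k|^{n_i}$. It follows that
\begin{equation}\label{mij}
m_{ij}:=\lan QV_i,K_k^yQV_j\ran=\lan V_i,K_k^yV_j\ran-\lan(1-Q)V_i,K_k^yV_j\ran=O(|k|^{n_i+n_j}).
\end{equation}
Since $d=\det(m_{ij})/\det(\lan QV_i,QV_j\ran)$ and $2\sum n_i=8$, we obtain
\begin{equation}\label{d2}
d=O_\e(|k|^8).
\end{equation}

\emph{Conclusion.} Expand $d$ in a power series in $(k,\e)$. By \eqref{d1}, every monomial is divisible by $\e^4$, and the coefficient of $\e^4$ is $d_4$. By \eqref{d2}, every monomial has degree at least $8$ in $k$. This is \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Here $\mu>0$. Since $d_4(k,0)=O(|k|^8)$ and $\g_0^+>0$, the function $y_k:=\mu\g_k/|k|^4$ is bounded. Let $|y|\le y_*:=1+\sup|y_k|$. Decrease $k_0$ so that $\mu\g_k^+-y_*|k|^4\ge\mu\beta$ for $|k|\le k_0$. Then \eqref{det} becomes
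\begin{equation}\label{det2}
d=\e^4|k|^8\,(\mu\g_k^+-y|k|^4)\,\big(y_k-y+O(\e)\big).
\end{equation}
For a suitable $C$ and small $\e$, we therefore have $d>0$ on the connected set
\[
\Sigma=\{(k,y):\ 0<|k|\le k_0,\ -y_*\le y\le y_k-C\e\}.
\]
So no eigenvalue of $K_k^y$ vanishes on $\Sigma$. By Proposition \ref{prop:away}, $K_k^y>0$ for $|k|=k_0$ and $y=-y_*$. Hence $K_k^y>0$ on all of $\Sigma$. On the other hand, $d<0$ at $y=y_k+C\e$, so there $K_k^y$ has a negative eigenvalue. Lemma \ref{lem:KL} now gives
\[
\nu_k=\e^2|k|^2\omega_k\,\big(y_k+O(\e)\big),\qquad0<|k|\le k_0 .
\]
With \eqref{omega}, this is \eqref{band} for $|k|\le k_0$. For $|k|\ge k_0$, \eqref{band} follows from \eqref{nu-away}.
\end{proof}

\begin{corollary}\label{cor:spec}
Under the hypotheses of Theorem \ref{thm:main}(i),
\[
\nu_k\ge c_\e|k|^2\ \text{ on }\Omega^*\setminus\{0\}\ \text{ with }c_\e>0,\qquad\Null L_0=\Ran\G_0+\Span\{T_1,T_2\}.
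\]
\end{corollary}
\begin{proof}
The hypotheses say that $\inf y_k>0$, so the first claim follows from \eqref{band}. Take $y=0$. Then $K_k\ge0$, so the matrix $(m_{ij})$ is non-negative. By \eqref{det2}, Hadamard's inequality and \eqref{mij}, for small $k$,
\[
|k|^8\ls_\e\det(m_{ij})\le m_{11}m_{22}m_{33}m_{44}\ls_\e|k|^8m_{44}.
\]
Letting $k\to0$, we find $\lan V_4,K_0V_4\ran>0$. Hence $\Null K_0=\Span\{\G_01,T_1,T_2\}$. Any $v\in\Null L_0$ is moved into $\Null K_0$ by adding $\G_0\theta$, where $\theta$ is periodic and $\Delta\theta=-\divv\al$.
\end{proof}

\section{Stability and instability: Proof of Theorem \ref{thm:main}}\label{sec:stab}

In Subsections \ref{sec:gauge}--\ref{sec:as} we assume the hypotheses of (i) and fix a small $\e>0$. The hypotheses enter only through Corollary \ref{cor:spec}.

\subsection{The equations in the background gauge}\label{sec:gauge}

Write $u=u_\e+v$ and impose the gauge condition
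\begin{equation}\label{gaugefix}
\phi=Gv,\qquad Gv:=\G^*M^*v=\im(\bar\chi\bar\psi\xi)-\divv(\sigma^T\al).
\end{equation}
Then \eqref{flow} becomes
\begin{equation}\label{v-eq}
M\p_tv=-\cK v+N(v),\qquad\cK:=L+G^*G,
\end{equation}
where $N(v)=Lv-E'(u_\e+v)-M(i\xi\,Gv,0)$. We need only the following properties of $N$. It commutes with $\cR$ and with the magnetic translations, and
\[
N(v)=N_2(v,v)+N_3(v),\qquad|N_3(v)|\ls|v|^3,
\]
where $N_2$ is a bilinear differential expression with bounded smooth coefficients and at most one derivative in each term.

The operator $\cK$ is elliptic. Indeed, its principal symbol on $\al$ is the form $|p^\perp\cdot\al|^2+|\sigma p\cdot\al|^2$, and $p\cdot\sigma p>0$ for $p\ne0$. It is self-adjoint and, by Corollary \ref{cor:spec}, non-negative. Hence
\[
\|v\|_{H^1}^2\asymp\|v\|^2+\lan v,\cK v\ran,\qquad\|v\|_{H^2}\asymp\|v\|+\|\cK v\| .
\]

The local theory is standard. Let $X_T=H^1(0,T;L^2)\cap L^2(0,T;H^2)\subset C([0,T];H^1)$. Since $\lan v,M^{-1}v\ran\gs\|v\|^2$, a solution of the linear equation
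\begin{equation}\label{lin}
M\p_tv=-\cK v+F
\end{equation}
satisfies
\begin{equation}\label{H1}
\tfrac12\p_t\lan v,\cK v\ran=\lan\cK v,M^{-1}(-\cK v+F)\ran\le-c\|\cK v\|^2+C\|\cK v\|\,\|F\| .
\end{equation}
Galerkin approximation with the spectral projections of $\cK$ then solves \eqref{lin}, with $\|v\|_{X_1}\ls\|v(0)\|_{H^1}+\|F\|_{L^2L^2}$. The space $X_1$ embeds in $L^4W^{1,4}\cap L^6L^6$. On a ball of radius $\delta\le1$ in the latter space, $N$ is Lipschitz into $L^2L^2$ with constant $O(\delta)$. So, for small $v_0\in H^1$, \eqref{v-eq} has a solution with $\|v\|_{X_1}\ls\|v_0\|_{H^1}$. The same estimates on short intervals give uniqueness in $X_T$.

Condition \eqref{gaugefix} is no restriction. Let $(u_\e+v',\phi')$ be any solution of \eqref{flow} with $v'\in X_T$ and $\phi'\in L^2H^1$. Then
\[
\p_t\theta=\phi'-G\big((u_\e+v')^\theta-u_\e\big),\qquad\theta(0)=0,
\]
is a scalar heat equation with a nonlinearity that is globally Lipschitz in $\theta$. Its solution transforms $(u_\e+v',\phi')$ into the gauge \eqref{gaugefix}. It therefore suffices to show that small solutions of \eqref{v-eq} are global and tend to $0$ in $H^1$.

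\subsection{Decomposition of the fluctuation}

\begin{lemma}\label{lem:cK}
We have $\cK_k\gs|k|^2$ on $\Omega^*$. The kernel of $\cK_0$ has an orthonormal basis $S_1,S_2$ of real, smooth, odd vectors. The two lowest eigenvalues of $\cK_k$ are $\ls|k|^2$.
\end{lemma}
\begin{proof}
We compute $G\G=-\divv\sigma^T\n+(\re\chi)|\psi|^2$. Since $\psi\not\equiv0$, the fibres of this operator are coercive on $H^1$, uniformly in $k$. Write $v=\Pi_kv+\G_k\theta$. Then $G_k\G_k\theta=G_kv-G_k\Pi_kv$, so $\|\theta\|_{H^1}\ls\|G_kv\|+\|\Pi_kv\|$. Thus $\|v\|\ls\|G_kv\|+\|\Pi_kv\|$, and
\[
\lan v,\cK_kv\ran\ge\nu_k\|\Pi_kv\|^2+\|G_kv\|^2\gs|k|^2\|v\|^2 .
\]
By continuity $L_0\ge0$, so $\Null\cK_0=\Null L_0\cap\Null G_0$. By Corollary \ref{cor:spec}, this space is spanned by $T_j-\G(G\G)^{-1}GT_j$, $j=1,2$. These vectors are real, smooth and odd, and their $\al$-components have independent averages.

For $S\in\Null\cK_0$, the polynomial $k\mapsto\lan S,\cK_kS\ran$ is non-negative and vanishes at $0$. It is therefore $O(|k|^2)$, and the min-max principle gives the last claim.
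\end{proof}

Fix a small $k_1>0$, with $3k_1<|p|$ for all $p\in\cL^*\setminus\{0\}$. For $|k|\le k_1$, let $P_k$ be the spectral projection of $\cK_k$ for its two lowest eigenvalues. For $|k|>k_1$, let $P_k=0$. Then
\begin{equation}\label{P}
\cK_k\asymp|k|^2\ \text{ on }\Ran P_k,\qquad\cK_k\gs1\ \text{ on }\Ran(1-P_k),
\end{equation}
and $P_k-P_0=O(|k|)$ as a map $\cH\to H^2$. We measure the dissipation by
\[
[v]^2:=\lan v,\cK v\ran+\|\cK v\|^2 .
\]

\begin{lemma}\label{lem:deco}
Every $v\in H^2$ can be written as $v=f_1S_1+f_2S_2+w$, where the Fourier transform of $f=(f_1,f_2)$ is supported in $\{|k|\le k_1\}$, and
\[
\|f\|_{H^1}+\|w\|_{H^1}\ls\|v\|_{H^1},\qquad\|\n f\|_{H^1}+\|w\|_{H^2}\ls[v].
\]
\end{lemma}
\begin{proof}
Put $f_j(x)=\int_{|k|\le k_1}e^{ik\cdot x}\lan S_j,v_k\ran\,dk$. The first bound follows from Plancherel's theorem. The bound on $\n f$ follows from $|k|^2\|v_k\|^2\ls\lan v_k,\cK_kv_k\ran$. Finally,
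\[
w_k=(1-P_k)v_k+\one_{|k|\le k_1}(P_k-P_0)v_k ,
\]
so $\|w_k\|_{H^2}\ls\|\cK_kv_k\|+|k|\,\|v_k\|$ by \eqref{P}.
\end{proof}

\subsection{Estimates of the nonlinearity}

\begin{proposition}\label{prop:N}
Let $v,v'\in H^2$ and $\delta:=\|v\|_{H^1}\le1$. Assume that $\|v'\|_{H^1}\ls\delta$ and $[v']\ls[v]$. Then
\[
\|N(v)\|\ls\delta\,[v],\qquad|\lan v',N(v)\ran|\ls\delta\,[v]^2 .
\]
\end{proposition}
\begin{proof}
Decompose $v=f\cdot S+w$ and $v'=f'\cdot S+w'$ as in Lemma \ref{lem:deco}. Let $r=|\n f|+|w|+|\n_aw|$. In two dimensions,
\[
\|h\|_{L^4}^2\ls\|h\|\,\|\n h\|,\qquad\|h\|_{L^6}^3\ls\|h\|\,\|\n h\|^2 .
\]
Together with Lemma \ref{lem:deco} and the diamagnetic inequality, these give
\begin{equation}\label{GN}
\|r\|\ls[v],\qquad\big\||f|+|f'|+r\big\|_{L^4}^2\ls\delta\,[v],\qquad\|v\|_{L^6}^3\ls\delta^2[v].
\end{equation}
Since $|N(v)|\ls(|f|+r)^2+|v|^3$, the first estimate follows. It implies $|\lan w',N(v)\ran|\ls\delta[v]^2$.

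It remains to bound $\lan f'\cdot S,N(v)\ran$. Pointwise,
\[
\Big|N(v)-\sum_{i,j}f_if_jN_2(S_i,S_j)\Big|\ls(|f|+r)\,r+(|f|+r)^3 .
\]
By H\"older's inequality and \eqref{GN}, the integral of $|f'|$ times the right side is $\ls\delta[v]^2$. What is left is
\begin{equation}\label{cubic}
\sum_{i,j,l}\int f_if_jf_l'\,c_{ijl},\qquad c_{ijl}(x):=S_l(x)\cdot N_2(S_i,S_j)(x),
\end{equation}
where the dot is the real scalar product of $\C\times\R^2$.

The function $c_{ijl}$ is smooth and $\cL$-periodic. Since the $S_j$ are odd, $N_2(S_i,S_j)$ is even, and so $c_{ijl}(-x)=-c_{ijl}(x)$. Hence the Fourier series of $c_{ijl}$ contains only frequencies in $\cL^*\setminus\{0\}$. The Fourier transform of the integrable function $f_if_jf_l'$ is supported in $\{|k|\le3k_1\}$, which contains none of them. Therefore \eqref{cubic} vanishes.
\end{proof}

\subsection{Asymptotic stability}\label{sec:as}

\begin{lemma}\label{lem:Lyap}
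There are a quadratic form $\Lambda$ and an operator $R$, both acting fibrewise, with
\[
\Lambda(v)\asymp\|v\|_{H^1}^2,\qquad\|Rv\|_{H^1}\ls\|v\|_{H^1},\qquad[Rv]\ls[v],
\]
such that every solution of \eqref{lin} in $X_T$ satisfies
\begin{equation}\label{Lyap}
\tfrac12\p_t\Lambda(v)\le-c\,[v]^2+\lan Rv,F\ran+C\,[v]\,\|F\| .
\end{equation}
\end{lemma}
\begin{proof}
If $M$ is symmetric, as in the case $\chi=1$, $\sigma=1$ treated in \cite{ST}, take
\[
\Lambda(v)=\lan v,Mv\ran+\lan v,\cK v\ran,\qquad R=1 .
\]
Then \eqref{Lyap} is the sum of \eqref{H1} and the identity $\frac12\p_t\lan v,Mv\ran=\lan v,-\cK v+F\ran$.

For general $M$, let $P$ be the projection with fibres $P_k$. On $\Ran P$ consider $M_P=PMP$ and $\cA=|k|^{-2}\cK$. There $\lan v,M_P^{-1}v\ran\gs\|v\|^2$ and, by \eqref{P}, $\cA\asymp1$. Put
\[
\tilde v=M_P^{-1}PMv=Pv+M_P^{-1}PM(1-P)v,\qquad Rv=(M_P^{-1})^*\cA\tilde v .
\]
Then $\frac12\p_t\lan\tilde v,\cA\tilde v\ran=\lan Rv,-\cK v+F\ran$. By \eqref{P},
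\begin{align*}
\lan Rv,\cK v\ran=\big\lan|k|\cA\tilde v,\ M_P^{-1}|k|\cA Pv\big\ran&\ge c\,\big\||k|Pv\big\|^2-C\|(1-P)v\|^2\\
&\ge c'\lan v,\cK v\ran-C'\|\cK v\|^2 .
\end{align*}
Adding a large multiple of \eqref{H1} gives \eqref{Lyap} with $\Lambda(v)=\lan\tilde v,\cA\tilde v\ran+C''\lan v,\cK v\ran$. This form is comparable to $\|v\|_{H^1}^2$, because $\|(1-P)v\|^2\ls\lan v,\cK v\ran$. Since $Rv\in\Ran P$, we also have $\|Rv\|_{H^1}\ls\|v\|$ and $[Rv]\ls\||k|v\|\ls[v]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $v$ solve \eqref{v-eq}. By Lemma \ref{lem:Lyap} and Proposition \ref{prop:N}, as long as $\|v\|_{H^1}\le1$,
\[
\tfrac12\p_t\Lambda(v)\le-\big(c-C\|v\|_{H^1}\big)[v]^2 .
\]
If $\|v_0\|_{H^1}$ is small, then $\Lambda(v(t))$ is non-increasing, the local solution extends to all $t\ge0$, and
\begin{equation}\label{global}
\sup_{t\ge0}\|v(t)\|_{H^1}^2+\int_0^\infty[v]^2\,dt\ls\|v_0\|_{H^1}^2 .
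\end{equation}

It remains to show that $\Lambda_\infty:=\lim_{t\to\infty}\Lambda(v(t))$ is zero. For $\rho>0$, let $v^\rho$ be the part of $v$ with quasimomenta $|k|\le\rho$. It solves \eqref{lin} with $F=N(v)^\rho$, and $\lan Rv^\rho,F\ran=\lan Rv^\rho,N(v)\ran$. So Lemma \ref{lem:Lyap} and Proposition \ref{prop:N} give $\p_t\Lambda(v^\rho)\le C[v]^2$, with $C$ independent of $\rho$. By Lemma \ref{lem:cK}, $\Lambda(v-v^\rho)\le C_\rho[v]^2$. Hence, for $t\ge t_0$,
\[
\Lambda(v(t))\le\Lambda(v^\rho(t_0))+C\int_{t_0}^\infty[v]^2\,dt'+C_\rho[v(t)]^2 .
\]
By \eqref{global}, $[v(t)]\to0$ along a sequence $t\to\infty$. So $\Lambda_\infty$ is at most the sum of the first two terms. Letting $\rho\to0$ and then $t_0\to\infty$ gives $\Lambda_\infty=0$.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $\mu<0$, then $\mu\g_k^+<0$ for small $k\ne0$, because $\g_0^+=2\beta$. If $\mu>0$, each of the conditions $\inf_k\g_k<0$ and $\eta<0$ gives a $k\ne0$ with $\mu\g_k<0$. In all cases, \eqref{nu-away} gives $\nu_k<0$ for this $k$ and small $\e$.

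Thus there is a smooth $V\in\cH$ with $\lan V,L_{k'}V\ran<0$ for all $k'$ near $k$. A superposition of the waves $e^{ik'\cdot x}V$ gives $v\in H^1$ with $\lan v,Lv\ran<0$. Passing to the real or imaginary part and approximating, we may take $v$ real and compactly supported. After a magnetic translation, $v$ and $\cR v$ have disjoint supports. The hessian then takes the value $2\lan v,Lv\ran<0$ on the even vector $v+\cR v$.
\end{proof}

\appendix

\section{Analyticity and parity of the lattice solutions}\label{app:branch}

The branch of Theorem \ref{thm:exist} is unique up to symmetries \cite{TS}, and it can be constructed among even fields as follows. Write $\psi=\e\varphi$ and $a=a^0+\e^2a'$. Take $(\varphi,a')$ even, with $\varphi$ gauge-periodic, $\lan\bar\phi_0\varphi\ran=1$, and $a'$ periodic and divergence free. Allow $\lambda\in\C$. With $\mathbb P$ the projection onto divergence free fields, consider
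\[
(-\Delta_a-\lambda)\varphi+\e^2\kappa^2|\varphi|^2\varphi=0,\qquad-\Delta a'=\mathbb P\im(\bar\varphi\n_a\varphi).
\]
By parity, the vector fields here have mean zero, so $-\Delta$ is invertible on them. At $\e=0$ there is a solution with $\varphi=\phi_0$ and $\lambda=1$, and the linearization in $(\varphi,\lambda,a')$ is triangular and invertible. The implicit function theorem gives a solution analytic in $\e^2$, in each $H^m$, $m\ge2$. Pairing the first equation with $\varphi$ shows that $\lambda$ is real. That equation then implies $\divv\im(\bar\varphi\n_a\varphi)=0$, so $\mathbb P$ can be dropped.

\section{The self-dual case}\label{app:selfdual}

Let $\kappa=1/\sqrt2$, so that $\mu=0$ and $W=\curl a+\frac12|\psi|^2-\lambda$. The equation $E'(u_\e)=0$ can be written as
\[
D_a^*D_a\psi+W\psi=0,\qquad(\p_1+i\p_2)W=\bar\psi D_a\psi .
\]
Applying $D_a$ to the first equation gives $(D_aD_a^*+W+|\psi|^2)D_a\psi=0$. By \eqref{DD} and \eqref{expan}, the operator in parentheses is $\ge2-O(\e^2)$. Hence $D_a\psi=0$ for small $\e$. Then $W$ is constant and $W\psi=0$, so $W=0$. The second line of \eqref{bogo} therefore vanishes, and $L\ge0$ for every $\tau$.

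\end{document}
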